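\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\EP}{\mathsf{N}}

\begin{document}

\title{Selfish Transmitters on the Non-Degraded Gaussian Multiple Access Wiretap Channel:\\ When the Core Is Achievable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks whether selfish transmitters that share a Gaussian multiple access wiretap channel (GMAC-WT) can agree on a protocol that no coalition wishes to leave. Chou and Yener gave a positive answer for degraded channels and for a class of two-transmitter channels, and left the general channel open. Here the number of transmitters, their powers, and their channel gains are arbitrary, and a coalition is valued at its secrecy sum-capacity under jamming by the other transmitters. If cooperative jamming is excluded, in the sense that the receiver can reconstruct the transmitted signals, then the core of the game always contains an achievable rate tuple. The proof needs no single-letter formula for the capacity. If cooperative jamming is allowed, then the statement is shown to fail for every number of transmitters from three on. Finally, when coalitions are valued at their Gaussian superposition rates, a unique fair allocation is given in closed form and proved to be stable and achievable, even in the presence of an external jammer.
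\end{abstract}

\section{Introduction}

We consider transmitters that send confidential messages over a GMAC-WT \cite{TY1,TY2} and care only about their own secrecy rates. A joint protocol is stable if it gives every coalition at least the secrecy sum-rate that the coalition could guarantee on its own. Secrecy rates cannot be freely transferred between transmitters. It is therefore not enough that the core of this game be non-empty: the core has to meet the capacity region.

Chou and Yener \cite[Theorems 4 and 5]{CY} proved that it does when all transmitters have the same gain to the eavesdropper, and they singled out a fair point. For unequal gains, they treated two transmitters with sufficiently small gains, with the grand coalition valued at a particular achievable rate \cite[Theorem 7]{CY}. They left open the case of more transmitters, for which the value function is unknown.

We obtain three results, all for arbitrary gains and any number $L$ of transmitters. (i) Call a code \emph{transparent} if the receiver can reconstruct the transmitted signals, so that no power goes into noise that it cannot remove. For the game defined by the secrecy sum-capacities of transparent codes, we prove that the core always contains an achievable rate tuple (Theorem \ref{th:main}). The codes need not be Gaussian. (ii) We disprove the same statement for unrestricted stochastic encoders, for every $L\geq3$ (Theorem \ref{th:counter}). Some restriction on cooperative jamming is thus necessary. (iii) For the game defined by Gaussian superposition rates, we determine a unique fair allocation and prove that it is achievable and in the core (Theorem \ref{th:fair}). This result contains \cite[Theorem 5]{CY}. Results (i) and (ii) concern the main model of \cite{CY}, in which only the transmitters can jam. Result (iii) also covers an external jammer.

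\subsection{Related work}
\emph{Related work on the GMAC-WT}: Tekin and Yener found the secrecy sum-capacity of the degraded channel \cite{TY1}, and studied power control and cooperative jamming for the general channel \cite{TY2}. For unequal gains, structured codes can outperform Gaussian codes by an unbounded margin \cite{XU,FW}. Stability against Gaussian deviations therefore does not imply stability against all deviations. Adversarial jamming was added to the model in \cite{CY17}.

\emph{Other related work}: The jamming game and its fairness axioms are due to La and Anantharam \cite{LA}, who had no eavesdropper. Other information-theoretic games are studied in \cite{Mad,CYkey}. Our proof of (i) combines Frank's sandwich theorem \cite{Frank} with the pricing of resources familiar from market games \cite{SS}. The converse in (ii) uses an inequality of Kaimanovich and Vershik \cite{KV} and the transportation method of Polyanskiy and Wu \cite{PW}. The allocation in (iii) is a serial rule in the sense of Moulin and Shenker \cite{MS}. Serial sharing along a path, for heterogeneous agents, appears in \cite{Spr,TT}.

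\subsection{Organization of the paper}
Section \ref{sec:aux} describes the coding problem faced by one coalition. Section \ref{sec:cap} treats the games defined by capacities, and Section \ref{sec:gauss} the game defined by Gaussian rates. Section \ref{sec:concl} states what remains open. The longer proofs are in the appendices.

\subsection{Notation}
Logarithms are natural, and $\cL\triangleq\{1,\dots,L\}$. For real numbers, $R_\cT\triangleq\sum_{l\in\cT}R_l$. For random variables, $K_\cT\triangleq(K_l)_{l\in\cT}$ and $K\triangleq K_\cL$. Differential entropy is $\hh$, and $\EP(A)\triangleq e^{2\hh(A)/N}/(2\pi e)$ is the entropy power of $A\in\mathbb{R}^N$. The letter $G$, with or without indices, denotes a standard Gaussian vector independent of all other inputs and noises.

\section{Auxiliary problem: Coding against an eavesdropper and a jammer}\label{sec:aux}

\subsection{Model}
Fix powers $\bG=(\Gamma_l)_{l\in\cL}$ with $\Gamma_l>0$, gains $h_l\geq0$, and a jamming power $\Lambda\geq0$. The receiver and the eavesdropper observe
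\begin{equation}\label{eq:model}
Y=\sum_{l\in\cL}X_l+s+G_Y,\qquad Z=\sum_{l\in\cL}\sqrt{h_l}X_l+G_Z,
\end{equation}
where $s$ is the jamming sequence. Write $h_\Lambda\triangleq(1+\Lambda)^{-1}$ and $\cS(\Lambda)\triangleq\{l\in\cS:\Gamma_l>\Lambda\}$.

\begin{defn}
An $(n,k)$ code has length $N=nk$, divided into $k$ blocks of length $n$. The messages $M_l$ are independent and uniform. Transmitter $l$ uses private randomness to map $M_l$ to $X_l\in\mathbb{R}^N$, with energy at most $n\Gamma_l$ in each block. The receiver computes an estimate $\widehat M$ from $Y$. The sequence $s$ is arbitrary, with energy at most $n\Lambda$ in each block.
\end{defn}

\begin{defn}\label{def:ach}
A tuple $R\in\mathbb{R}_+^L$ is \emph{achievable} if for every $\epsilon>0$ there are $k$ and a sequence of $(n,k)$ codes, with $n\to\infty$, such that
\[
H(M_l)\geq N(R_l-\epsilon)\ \text{ for all } l,\qquad I(M;Z)\leq N\epsilon,\qquad \sup_s\mathbb{P}[\widehat M\neq M]\to0 .
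\]
It is \emph{transparently achievable} if, in addition, there are estimates $\widehat X_l(Y)$ with $\sup_s\E\|X_l-\widehat X_l\|^2=o(N)$ for all $l$.
\end{defn}

Every wiretap code in which the receiver decodes the randomization along with the messages is transparent.

\begin{rem}
In \cite{CY}, each block carries its own messages. We let an encoder span the blocks and let $k$ depend on $\epsilon$. For $\Lambda=0$ this makes no difference, since the blocks can be merged. For $\Lambda>0$ it can only help a deviating coalition. Our results need this convention only for the achievability in Theorem \ref{th:fair} when $\Lambda>0$.
\end{rem}

\subsection{Review of known results}
By \emph{base codes} we mean a sequence of $(n,k)$ codes, with $k$ fixed and $n\to\infty$, that have deterministic encoders and vanishing error probability, and whose messages are binary strings. We denote these messages by $K_l$. No secrecy is required.

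\begin{thm}[\cite{LA}]\label{th:LA}
Let $\cA\subseteq\cL(\Lambda)$, and let $r\in\mathbb{R}_+^\cA$ satisfy $r_\cT\leq\frac12\log(1+h_\Lambda\Gamma_\cT)$ for all $\cT\subseteq\cA$. For every $\epsilon>0$, the transmitters in $\cA$ have base codes, defined for all large $n$, with rates at least $r_l-\epsilon$.
\end{thm}

Binary strings cause no loss here, because shrinking each message set to the nearest power of two multiplies the error probability by at most $2^L$.

\begin{thm}[\cite{CY17}]\label{th:CY}
Let $L\leq2$ and $\cL(\Lambda)=\cL$. A tuple $R\geq0$ is achievable if, for all non-empty $\cT\subseteq\cL$,
\[
R_\cT\leq\frac12\log(1+h_\Lambda\Gamma_\cT)-\frac12\log\left(1+\frac{\sum_{l\in\cT}h_l\Gamma_l}{1+\sum_{l\notin\cT}h_l\Gamma_l}\right).
\]
\end{thm}

Other noise variances are handled by rescaling. We also use two general facts. First, if $G$ is independent of $(A,U)$, then the I-MMSE formula \cite{GSV} and the monotonicity of the estimation error give
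\begin{equation}\label{eq:mmse}
\tfrac12\E\|A-\E[A|U,A+G]\|^2\leq I(A;A+G|U)\leq\tfrac12\E\|A-\E[A|U]\|^2 .
\end{equation}
Second, let $g\leq u$ be real functions on $2^\cL$ that vanish at $\emptyset$, with $g$ supermodular and $u$ submodular. Frank's sandwich theorem \cite{Frank} states that some $R\in\mathbb{R}^L$ satisfies $g(\cT)\leq R_\cT\leq u(\cT)$ for all $\cT$.

\subsection{From reliable codes to secret codes}
The next lemma is a form of distributed privacy amplification, see \cite{Wul}.

\begin{lem}\label{lem:hash}
Consider base codes, and let $R\geq0$ satisfy $R_\cT\leq\liminf H(K_\cT|Z)/N$ for all $\cT\subseteq\cL$. Then $R$ is transparently achievable.
\end{lem}
\begin{proof}
See Appendix \ref{app:hash}.
\end{proof}

\section{General GMAC-WT with selfish transmitters}\label{sec:cap}

We define the games in Section \ref{sec:def}, prove stability for transparent codes in Section \ref{sec:core}, and show in Section \ref{sec:jam} that it fails for unrestricted codes.

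\subsection{Problem statement and game definition}\label{sec:def}
As in \cite{CY}, the transmitters outside a coalition $\cS$ may jam coherently and disclose their signals to the eavesdropper. The coalition then faces the channel \eqref{eq:model} with transmitter set $\cS$ and jamming power
\[
\Lambda_{\cS^c}\triangleq\Big(\sqrt\Lambda+\sum_{l\notin\cS}\sqrt{\Gamma_l}\Big)^2 .
\]
Let $v(\cS)$ be the supremum of the transparently achievable sum-rates on this channel, and let $\bar v(\cS)$ be the supremum of all achievable sum-rates. The core of $v$, and likewise of any other game, is
\[
\mathcal{C}(v)\triangleq\{R\in\mathbb{R}^L:R_\cL=v(\cL)\text{ and }R_\cS\geq v(\cS)\text{ for all }\cS\subseteq\cL\}.
\]
For the rest of this section, $\Lambda=0$.

\begin{rem}
Both cores are non-empty for a simple reason. A member of $\cS$ with $\Gamma_l\leq\Lambda_{\cS^c}$ has rate zero, since the jammer can imitate its encoder. Hence a coalition of positive value contains every transmitter of maximal power. No coalition is worth more than $\cL$, so giving the whole sum-rate to one such transmitter yields a point of the core. That point need not be achievable.
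\end{rem}

\subsection{Properties of the game and achievability of its core}\label{sec:core}
For $\bP\in\mathbb{R}_+^L$, define
\begin{equation}\label{eq:C}
C(\bP)\triangleq\sup\frac1n\big[I(X;Y)-I(X;Z)\big],
\end{equation}
where $s=0$, and the supremum is over $n$ and over independent bounded $X_l\in\mathbb{R}^n$ with $\E\|X_l\|^2\leq nP_l$. We have $0\leq C(\bP)\leq\frac12\log(1+P_\cL)$. Concatenating independent copies of two inputs shows that $C$ is concave. In particular, $C(t\bP)\geq tC(\bP)$ for $t\in[0,1]$.

A code that withstands jamming also withstands a second layer of useful signals. The next lemma expresses this. Any transmitter may contribute to the second layer, including those that send the first.

\begin{lem}\label{lem:sup}
Suppose that $R$ is transparently achievable with powers $\bP\in\mathbb{R}_+^L$ against jamming power $\Lambda'$. Then, for all $\bQ\in\mathbb{R}_+^L$ with $Q_\cL\leq\Lambda'$,
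\[
R_\cL+C(\bQ)\leq C(\bP+\bQ).
\]
\end{lem}

\begin{lem}\label{lem:base}
For $\Lambda=0$, there are base codes with $k=1$ and $\liminf H(K|Z)/N\geq C(\bG)$.
\end{lem}
\begin{proof}
Both lemmas are proved in Appendix \ref{app:sup}.
\end{proof}

\begin{thm}\label{th:main}
Let $\Lambda=0$, and let $L$, the powers, and the gains be arbitrary. Then $v(\cL)=C(\bG)$, and $\mathcal{C}(v)$ contains a transparently achievable rate tuple.
\end{thm}

\begin{proof}
We construct a supermodular lower bound on the rates that ensures achievability and a submodular upper bound that ensures stability. Let $\bG^\cT$ equal $\bG$ on $\cT$ and zero elsewhere.

\emph{Lower bound.} Take the codes of Lemma \ref{lem:base}. Along a subsequence, $f(\cT)\triangleq\lim H(K_\cT|Z)/N$ exists for all $\cT$. As $f$ is submodular, the function
\[
g(\cT)\triangleq f(\cL)-f(\cT^c)=\lim H(K_\cT|Z,K_{\cT^c})/N
\]
is supermodular and non-negative. By Fano's inequality,
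\[
H(K_\cT|Z,K_{\cT^c})\leq I(K_\cT;Y|K_{\cT^c})-I(K_\cT;Z|K_{\cT^c})+o(N).
\]
Given $K_{\cT^c}$, the signals of $\cT^c$ can be subtracted from both outputs. Hence,
\begin{equation}\label{eq:g}
g(\cT)\leq C(\bG^\cT),\qquad g(\cL)=f(\cL)=C(\bG).
\end{equation}

\emph{Upper bound.} The concave function $C$ has a supergradient $\lambda$ at the interior point $\bG$, that is,
\begin{equation}\label{eq:price}
C(\bP)\leq C(\bG)+\lambda\cdot(\bP-\bG)\quad\text{for all }\bP\in\mathbb{R}_+^L .
\end{equation}
We regard $\lambda_l$ as the price of the power of Transmitter $l$. For $x\geq0$ and $\cT\subseteq\cL$, define
\[
\psi(x)\triangleq\sup_{\bQ\geq0,\ Q_\cL\leq x}\big[C(\bQ)-\lambda\cdot\bQ\big],\qquad u(\cT)\triangleq\lambda\cdot\bG^\cT+\psi(\Gamma_\cT).
\]
The function $\psi$ is finite and concave, and $\psi(0)=0$. A concave function of $\Gamma_\cT$ is submodular in $\cT$, so $u$ is submodular. Choosing $\bQ=\bG^\cT$ gives $u(\cT)\geq C(\bG^\cT)\geq g(\cT)$, and \eqref{eq:price} gives $u(\cL)=C(\bG)$.

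Now fix a coalition $\cS$, and let $Q_\cL\leq\Gamma_{\cS^c}$. Since $\Gamma_{\cS^c}\leq\Lambda_{\cS^c}$,
\begin{subequations}
\begin{align}
v(\cS)&\leq C(\bG^\cS+\bQ)-C(\bQ)\label{eq:va}\\
&\leq C(\bG)-\lambda\cdot\bG^{\cS^c}-\big[C(\bQ)-\lambda\cdot\bQ\big],\label{eq:vb}
\end{align}
\end{subequations}
where \eqref{eq:va} holds by Lemma \ref{lem:sup} and \eqref{eq:vb} holds by \eqref{eq:price}. Optimizing over $\bQ$ yields
\begin{equation}\label{eq:vu}
v(\cS)\leq C(\bG)-u(\cS^c).
\end{equation}

\emph{Conclusion.} By Frank's theorem, some $R$ satisfies $g(\cT)\leq R_\cT\leq u(\cT)$ for all $\cT$. Then $R\geq0$ and $R_\cL=C(\bG)$. By \eqref{eq:g}, we have $R_\cT\leq C(\bG)-g(\cT^c)=f(\cT)$, so $R$ is transparently achievable by Lemma \ref{lem:hash}. By \eqref{eq:vu}, we have $R_\cS\geq C(\bG)-u(\cS^c)\geq v(\cS)$ for all $\cS$. For $\cS=\cL$, achievability forces equality.
\end{proof}

\begin{rem}
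On a degraded channel, transparency costs nothing. Indeed, $v$ is at least the value function of \cite[Theorem 3]{CY} by Remark \ref{rem:wv} below, with equality at $\cL$ by the converse in \cite{TY1}. Theorem \ref{th:main} therefore recovers the existence of a stable achievable tuple proved in \cite[Theorem 4]{CY}. The empty cores in \cite[Propositions 3 and 4]{CY} arise because the grand coalition is valued there at the rate obtained with both transmitters at full power. They do not occur when it is valued at capacity.
\end{rem}

\subsection{Cooperative jamming might destabilize the grand coalition}\label{sec:jam}
It is natural to expect Theorem \ref{th:main} to hold for $\bar v$ as well. It does not.

\begin{thm}\label{th:counter}
Let $\Lambda=0$ and $L\geq3$.
\begin{enumerate}[(i)]
\item There are powers and gains for which every achievable $R$ with $R_\cL=\bar v(\cL)$ satisfies $R_\cS<\bar v(\cS)$, where $\cS=\cL\setminus\{2\}$. Hence $\mathcal{C}(\bar v)$ contains no achievable tuple.
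\item For $L\geq4$, this remains true if a coalition may only use those of its members that can attain a positive secrecy rate within it.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:counter}.
\end{proof}

In the example, Transmitters $3,\dots,L$ have a limited budget for jamming the eavesdropper. Transmitter 1 needs this budget spread evenly, whereas Transmitter 2 needs part of it concentrated. Maximizing the sum-rate forces some concentration, and this costs Transmitter 1 more than any attack by Transmitter 2 could. The restriction in (ii) is the way cooperative jamming is excluded in \cite[Section II-A]{CY}. Part (ii) shows that this restriction cannot replace transparency in Theorem \ref{th:main}.

\section{General GMAC-WT with selfish transmitters and Gaussian rates}\label{sec:gauss}

The tuple in Theorem \ref{th:main} is not explicit. We now value coalitions by explicit rates, as is done for the non-degraded grand coalition in \cite[Section IV]{CY}, and look for a fair allocation. In this section, $\Lambda\geq0$ is arbitrary.

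\subsection{Problem statement and game definition}
Let $a_l\triangleq h_\Lambda\Gamma_l$ and $b_l\triangleq h_l\Gamma_l$, and define
\[
F(\cT)\triangleq\frac12\log\frac{1+a_\cT}{1+b_\cT},\qquad
w(\cS)\triangleq\max_{\cB\subseteq\cS(\Lambda_{\cS^c})}\frac12\log\frac{1+h_{\Lambda_{\cS^c}}\Gamma_\cB}{1+b_\cB}.
\]
The maximum lets a coalition silence some of its members. For equal gains, $w$ is the value function of \cite[Theorem 3]{CY}.

Let $\rho^*\triangleq e^{2w(\cL)}$ and $\cA\triangleq\{l\in\cL(\Lambda):h_\Lambda>\rho^*h_l\}$. Over $\cT\subseteq\cL(\Lambda)$, the expression $1+a_\cT-\rho^*(1+b_\cT)$ has maximum zero and is maximized by $\cA$. Hence $F(\cA)=w(\cL)$, as in the power allocation of \cite{TY2}. The transmitters outside $\cA$ stay silent and get rate zero.

A \emph{profile} is a vector $\bP=(P_l)_{l\in\cA}$ with $0<P_l\leq\Gamma_l$. Define
\[
\rho(\bP)\triangleq\frac{1+h_\Lambda P_\cA}{1+\sum_{l\in\cA}h_lP_l},\qquad\sigma_l(\bP)\triangleq\big(h_\Lambda-\rho(\bP)h_l\big)P_l .
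\]
The definition of $\cA$ gives $\rho(\bP)\leq\rho^*$. We call $\sigma_l(\bP)$ the \emph{strength} of Transmitter $l$. The strengths are positive and add up to $\rho(\bP)-1$. Two transmitters have equal strength exactly when replacing one by a copy of the other leaves $\rho$ unchanged, which is the notion of equal contribution in \cite[Definition 7]{CY}.

A \emph{rule} assigns a vector $R(\bP)\in\mathbb{R}^\cA$ to each profile. It is \emph{efficient} if $R_\cA(\bP)=\frac12\log\rho(\bP)$ for all $\bP$. Reduced profiles serve only for comparison, so this formula is used whether or not $P_l>\Lambda$.

\subsection{Pairwise envy-freeness might be impossible}
The envy-freeness axiom of \cite[Definition 7]{CY} requires that $R_i(\bP')=R_j(\bP)$ whenever $\bP'$ differs from $\bP$ at most by a lower power of Transmitter $i\neq j$, and $\sigma_i(\bP')=\sigma_j(\bP')$. It does not extend to three transmitters.

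\begin{prop}
Let $\Lambda=0$, $(h_1,h_2,h_3)=(0,0,\frac15)$, and $\bG=(1,\frac52,5)$. No efficient rule satisfies this axiom.
\end{prop}
\begin{proof}
Here $\rho^*=19/4$ and $\cA=\cL$. The profiles
\[
\bP^1=(1,1,5),\quad\bP^2=(\tfrac12,\tfrac52,5),\quad\bP^3=(\tfrac12,\tfrac12,5),\quad\bP^4=(\tfrac12,\tfrac12,1)
\]
have strengths $(1,1,1)$, $(\frac12,\frac52,\frac12)$, $(\frac12,\frac12,\frac32)$, and $(\frac12,\frac12,\frac12)$. With $\bP'=\bP$, the axiom gives equal rates to equal strengths. Efficiency and four more applications of the axiom give the contradiction
\[
\tfrac16\log4=R_2(\bP^1)=R_3(\bG)=R_1(\bP^2)=R_2(\bP^3)=R_3(\bP^4)=\tfrac16\log\tfrac52 .\qedhere
\]
\end{proof}

\subsection{Stable and fair allocation}
The remedy is to let all the stronger transmitters lower their powers together.

\begin{defn}\label{def:fair}
A rule is \emph{fair} if it is efficient and satisfies the following envy-freeness axiom. Let $\bP'\leq\bP$ be profiles such that every $l$ with $P'_l<P_l$ has maximal strength in $\bP'$. If $i$ and $j$ have maximal strength in $\bP'$ and $P'_j=P_j$, then $R_i(\bP')=R_j(\bP)$.
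\end{defn}

To describe the allocation, assign the labels $j=|\cA|,\dots,1$ to the members of $\cA$, in this order. Label $j$ goes to a remaining transmitter that minimizes
\begin{equation}\label{eq:rhoj}
\rho_j\triangleq\frac{1+ja_j+\sum_{i=j+1}^{|\cA|}a_i}{1+jb_j+\sum_{i=j+1}^{|\cA|}b_i}.
\end{equation}

\begin{prop}\label{prop:unique}
There is exactly one fair rule. At full power it gives
\begin{equation}\label{eq:alloc}
R^*_j=\frac1j\Bigg[\frac12\log\rho_j-\sum_{i=j+1}^{|\cA|}R^*_i\Bigg],\qquad j\in\cA .
\end{equation}
\end{prop}
\begin{proof}
See Appendix \ref{app:unique}.
\end{proof}

By uniqueness, the rule does not depend on how the transmitters are named, so no symmetry axiom is needed. Set $R^*_l\triangleq0$ for $l\notin\cA$. For equal gains, \eqref{eq:alloc} is the allocation of \cite[Proposition 1]{CY}. For $\cA=\cL=\{1,2\}$, it is that of \cite[Proposition 5]{CY}.

\begin{thm}\label{th:fair}
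Let $L$, $\Lambda$, the powers, and the gains be arbitrary.
\begin{enumerate}[(i)]
\item For all $\cT\subseteq\cA$, we have $0\leq R^*_\cT\leq F(\cT)$.
\item $R^*$ is transparently achievable.
\item $R^*$ belongs to $\mathcal{C}(w)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:fair}.
\end{proof}

\begin{rem}\label{rem:wv}
Applying (ii) to the channel faced by a coalition shows that $w\leq v$. Theorem \ref{th:fair} gives stability against deviations valued by $w$, whereas Theorem \ref{th:main} covers all transparent deviations. We do not claim that $R^*\in\mathcal{C}(v)$.
\end{rem}

\section{Concluding Remarks}\label{sec:concl}
With transparent codes, selfish transmitters on any GMAC-WT have a stable protocol that attains their secrecy sum-capacity. With cooperative jamming, three transmitters may already have none. For Gaussian superposition rates, there is a unique fair allocation, and it is stable and achievable.

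Two questions are left open. The first is whether Theorem \ref{th:main} holds with an external jammer. Our proof uses the concavity of the sum-capacity in the powers, which fails in that case. The second is whether $\mathcal{C}(\bar v)$ always contains an achievable tuple when $L=2$, or when all gains are below one.

\appendices

\section{Proof of Lemma \ref{lem:hash}}\label{app:hash}
Fix $\epsilon>0$. By Fano's inequality, $H(K)\leq cN$ for a constant $c$. The non-negative variable $-\log p(K_\cT|Z)$ has mean $H(K_\cT|Z)$ and exceeds $cN+t$ with probability at most $e^{-t}$. Its variance is thus $O(N^2)$.

Use the code $m$ times independently, and denote the resulting indices and output by $\mathbf{K}$ and $\mathbf{Z}$. Let $\mathcal{P}\triangleq\{l:R_l>\epsilon\}$, and let $\mathcal{G}$ be the event that
\[
p(\mathbf{K}_\cT|\mathbf{Z})\leq e^{-mN(R_\cT-\epsilon/4)}\quad\text{for all non-empty }\cT\subseteq\mathcal{P}.
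\]
By Chebyshev's inequality, we can fix $m$ such that $\mathbb{P}[\mathcal{G}^c]\leq\epsilon/(2c)$ for all large $n$.

For $l\notin\mathcal{P}$, let $M_l$ be constant. For $l\in\mathcal{P}$, let $M_l\triangleq\phi_l(\mathbf{K}_l)$. Here the $\phi_l$ are independent, uniformly chosen surjective $\mathbb{F}_2$-linear maps onto the sets $\mathcal{M}_l$ of strings of $\lfloor mN(R_l-\epsilon/2)/\log2\rfloor$ bits. Two values of $\mathbf{K}_{\mathcal{P}}$ that agree exactly on $\cT$ have the same image with probability at most $\prod_{l\in\mathcal{P}\setminus\cT}|\mathcal{M}_l|^{-1}$.

Fix $\mathbf{z}$. For given maps, let $q(\mu)\triangleq\mathbb{P}[M=\mu,\mathcal{G}\,|\,\mathbf{Z}=\mathbf{z}]$, and let $\bar q$ be the average of $q$ over $\mathcal{M}\triangleq\prod_l\mathcal{M}_l$. By the Cauchy--Schwarz inequality and the collision bound,
\begin{align*}
\E_\phi\Big(\sum_\mu|q(\mu)-\bar q|\Big)^2&\leq|\mathcal{M}|\,\E_\phi\sum_\mu q(\mu)^2-\Big(\sum_\mu q(\mu)\Big)^2\\
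&\leq\sum_{\emptyset\neq\cT\subseteq\mathcal{P}}e^{-mN(R_\cT-\epsilon/4)}\prod_{l\in\cT}|\mathcal{M}_l|\leq2^Le^{-mN\epsilon/4}.
\end{align*}
Hence, for some choice of the maps, the law of $(M,\mathbf{Z})$ is within $\epsilon/(2c)+o(1)$ in total variation of the product of the uniform law and the law of $\mathbf{Z}$. By continuity of entropy, for large $n$,
\[
I(M;\mathbf{Z})\leq\big(\epsilon/(2c)+o(1)\big)cmN+\log2\leq mN\epsilon .
\]
The $M_l$ are independent and exactly uniform. Encoder $l$ draws $\mathbf{K}_l$ uniformly among the values consistent with $M_l$. As $m$ is fixed, the receiver recovers $\mathbf{K}$, and thus the messages and the codewords, with vanishing error probability. Codewords have energy $O(N)$, so these $(n,mk)$ codes are transparent.

\section{Proofs of Lemmas \ref{lem:sup} and \ref{lem:base}}\label{app:sup}

\subsection{Proof of Lemma \ref{lem:sup}}
Fix $t\in(0,1)$ and $\epsilon>0$. Let $X$ be the input of transparent $(n,k)$ codes for $R$ and $\epsilon$. By projection onto a ball, we may assume that $\|\widehat X_l\|^2\leq NP_l$. Choose a centered input that attains $C(t\bQ)$ within $\epsilon$. Form $X'$, independent of the code, by filling each block with as many independent copies of this input as fit, and padding with zeros.

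By the law of large numbers, $\sum_lX'_l$ has energy at most $n\Lambda'$ in every block with probability tending to one. If $\Lambda'=0$, it is zero. Let $(Y,Z)$ be the outputs for the input $X+X'$ and $s=0$. Then the decoder of the code, applied to $Y$, has vanishing error probability, and $\E\|X_l-\widehat X_l\|^2=o(N)$.

Let $(Y',Z')$ be the outputs for $X'$ alone, and let $Z_0$ be the eavesdropper's output for $X$ alone. After centering, which changes no entropy, $X+X'$ is admissible in \eqref{eq:C} for $\bP+\bQ$. Therefore,
\begin{subequations}
\begin{align}
NC(\bP+\bQ)&\geq I(X,X';Y)-I(X,X';Z)\\
&\geq I(X;Y)-I(X;Z_0)+I(X';Y')-I(X';Z')\label{eq:sa}\\
&\geq I(M;Y)-I(M;Z_0)-I(X;Z_0|M,Y)+N\big(tC(\bQ)-\epsilon\big)-o(N).\label{eq:sb}
\end{align}
\end{subequations}
Here \eqref{eq:sa} holds by the chain rule and $I(X;Z)\leq I(X;Z_0)$. For \eqref{eq:sb}, we split both of the first two terms over $M$ and use $I(X;Z_0|M)\leq I(X;Y|M)+I(X;Z_0|M,Y)$.

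We have $I(M;Y)\geq N(R_\cL-L\epsilon)-o(N)$ by Fano's inequality, and $I(M;Z_0)\leq N\epsilon$. By \eqref{eq:mmse} and transparency,
\[
I(X;Z_0|M,Y)\leq\tfrac12\E\Big\|\sum_l\sqrt{h_l}(X_l-\widehat X_l)\Big\|^2=o(N).
\]
Divide by $N$, and let $n\to\infty$, then $\epsilon\to0$ and $t\to1$.

\subsection{Proof of Lemma \ref{lem:base}}
Fix $t\in(0,1)$ and an input $X^0$ of length $n_0$ that is admissible for $t\bG$, with outputs $(Y^0,Z^0)$. Let $r_l\triangleq tI(X^0_l;Y^0|X^0_1,\dots,X^0_{l-1})$. For Transmitter $l$, draw $2^{\lfloor mr_l/\log2\rfloor}$ independent codewords, each made of $m$ independent copies of $X^0_l$. Call the codebooks $\mathfrak{C}$. By the multiple access coding theorem, the mean error probability vanishes as $m\to\infty$. Moreover, $I(K;Z|\mathfrak{C})\leq I(K,\mathfrak{C};Z)=mI(X^0;Z^0)$.

Replace by zero every codeword that violates its power constraint. Such a codeword is sent with probability $o(1)$. The error probability thus changes by $o(1)$, and $H(K|Z,\mathfrak{C})$ by $o(m)$. By Markov's inequality, all codebooks outside a set of probability $o(1)$ have vanishing error probability. Since $H(K)=O(m)$, one of them satisfies
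\[
H(K|Z)\geq m\big[tI(X^0;Y^0)-I(X^0;Z^0)\big]-o(m).
\]
Now $I(X^0;Y^0)\leq\frac{n_0}2\log(1+\Gamma_\cL)$ and $C(t\bG)\geq tC(\bG)$. The lemma follows by taking nearly optimal inputs, letting $t\to1$, and passing to a diagonal sequence.

\section{Proof of Theorem \ref{th:counter}}\label{app:counter}

\subsection{Preliminaries}
We first choose $B$ large and then $\gamma>0$ small. Let $\kappa\triangleq10^{-6}$, $\alpha\triangleq B^{-2}$, and $\theta\triangleq\sqrt{1-8/B}$. Set
\begin{align*}
(\Gamma_1,h_1)&=(\alpha,\ \kappa\gamma J^2/\alpha),&(\Gamma_2,h_2)&=(\gamma,\ 1/\gamma),\\
(\Gamma_3,h_3)&=(B\gamma,\ B/\gamma),&(\Gamma_l,h_l)&=(B\gamma,\ \theta^2B/\gamma)\quad\text{for }l\geq4,
\end{align*}
where $J\triangleq1+\sum_{l\geq3}h_l\Gamma_l>B^2$ does not depend on $\gamma$. We call Transmitters $3,\dots,L$ the helpers, and define
\[
\beta\triangleq\tfrac12\log(1+\alpha)-\tfrac12\kappa\gamma J .
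\]
The symbol $\delta$ denotes a quantity of either sign that may change at each occurrence. Its absolute value is bounded by a function $\bar\delta(B,\gamma)$, independent of any code, with $\lim_{B\to\infty}\limsup_{\gamma\to0}\bar\delta=0$. Constants in $O(\cdot)$ may depend on $B$ and $L$.

Below, helpers emit Gaussian noise. It is understood that they use a variance arbitrarily close to, but below, the stated one, and stay silent if the power constraint would be violated. This event has vanishing probability and does not affect the rates.

\subsection{Lower bounds on the two values}
The coalition $\cS=\cL\setminus\{2\}$ faces jamming power $\gamma<\alpha$. Let the helpers emit noise at full power, so that the eavesdropper's noise variance is $J$. Theorem \ref{th:CY} for Transmitter 1 gives
\begin{equation}\label{eq:vS}
\bar v(\cS)\geq\frac12\log\Big(1+\frac\alpha{1+LB\gamma}\Big)-\frac{h_1\alpha}{2J}\geq\beta-\frac{\alpha LB\gamma}2=\beta+\delta\gamma .
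\end{equation}

For the grand coalition, let $p\triangleq10^{-2}$, $x\triangleq10^4$, and $\tau\triangleq\gamma/p$. During a fraction $\tau$ of the time, Transmitter 2 communicates with power $p$, Transmitter 3 emits noise of power $xp/B$, and the others are silent. The eavesdropper's signal-to-noise ratio is then below $1/x$, so that
\[
R_2=\frac\tau2\Big[\log\Big(1+\frac p{1+xp/B}\Big)-\frac1x\Big]\geq\frac\gamma2\Big(1-\frac p2-\frac1{px}\Big)+\delta\gamma
\]
is achievable. This uses $x/h_3$ of the average power of Transmitter 3. During the remaining time, Transmitter 1 communicates with power $\alpha$, and the helpers raise the eavesdropper's noise variance to $J-x$. This achieves
\[
R_1=\frac{1-\tau}2\log\Big(1+\frac\alpha{1+LB\gamma}\Big)-\frac{\kappa\gamma J^2}{2(J-x)}=\beta-\frac{\kappa x\gamma}2+\delta\gamma .
\]
Adding the two rates gives
\begin{equation}\label{eq:vL}
\bar v(\cL)\geq\beta+0.4875\gamma+\delta\gamma .
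\end{equation}

\subsection{Upper bounds for the helpers and for Transmitter 1}
Let $R$ be achievable by the grand coalition. Fix a code of length $N$ for which $NR_l-H(M_l)$, $I(M;Z)$, and $H(M|Y)$ are all at most $N\gamma^2$. Center the inputs, which preserves these bounds and $\E\|X_l\|^2\leq N\Gamma_l$. With $A_\cT\triangleq\sum_{l\in\cT}X_l$, we have
\begin{subequations}\label{eq:conv}
\begin{align}
N(R_\cT+\delta\gamma)&\leq I(M_\cT;A_\cT+G_Y)-I(M_\cT;Z)\label{eq:conva}\\
&\leq I(A_\cT;A_\cT+G_Y|Z)\leq\tfrac12\E\|A_\cT-\E[A_\cT|Z]\|^2,\label{eq:convb}
\end{align}
\end{subequations}
where \eqref{eq:conva} holds by the choice of the code and the independence of the other inputs, and \eqref{eq:convb} holds by the chain rule and \eqref{eq:mmse}.

For $\cT=\{3,\dots,L\}$, estimate $A_\cT$ by $Z/\sqrt{h_3}$. Since $1-\theta\leq8/B$, we get
\begin{equation}\label{eq:help}
\sum_{l\geq3}R_l\leq\frac12\Big[L(1-\theta)^2B\gamma+\frac{(2+h_1\alpha)\gamma}B\Big]+\delta\gamma=\delta\gamma .
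\end{equation}

The rate of Transmitter 1 is controlled by the entropy power of $Z$.

\begin{lem}\label{lem:leak}
If $\nu\in[J-1,J+2]$ and $\EP(Z)\leq\nu$, then $R_1\leq\beta+\frac12\kappa\gamma(\nu-J)+\delta\gamma$.
\end{lem}
\begin{proof}
For small $\gamma$ we have $h_1\leq1/4$. The channel from $X_1$ to $Z$ is then a degraded version of the channel from $X_1$ to $X_1+G_Y$, so $I(X_1;Z|M_1)\leq I(X_1;X_1+G_Y|M_1)$. Define $d\geq0$ by $\EP(X_1+G_Y)=(1+\alpha)e^{-2d}$. Then \eqref{eq:conva} gives
\[
R_1\leq\tfrac12\log(1+\alpha)-d-I(X_1;Z)/N+\delta\gamma .
\]
As $h_1\alpha/\nu=\kappa\gamma J^2/\nu\geq\kappa\gamma(2J-\nu)$, it suffices to prove that
\begin{equation}\label{eq:goal}
d+I(X_1;Z)/N\geq h_1\alpha/(2\nu)+\delta\gamma .
\end{equation}
We may therefore assume that $d\leq h_1\alpha=O(\gamma)$.

Let $V\triangleq\sum_{l\geq2}\sqrt{h_l}X_l$ and $W\triangleq V+G_Z$. Let $j\triangleq\lfloor1/(2h_1)\rfloor$ and $t\triangleq jh_1\in[\frac14,\frac12]$. Take independent copies $X^{(1)},\dots,X^{(j)}$ of $X_1$, and put $\Sigma_i\triangleq\sqrt{h_1}(X^{(1)}+\dots+X^{(i)})$. By data processing,
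\[
\hh(W+\Sigma_i)-\hh(W+\Sigma_{i-1})=I(X^{(i)};W+\Sigma_i)\leq I(X_1;Z).
\]
Summing over $i$, as in \cite{KV}, gives
\begin{equation}\label{eq:KV}
jI(X_1;Z)\geq\hh(W+\Sigma_j)-\hh(W).
\end{equation}

We next replace $\Sigma_j$ by a Gaussian vector. Let $A\triangleq\sqrt{h_1}\sum_{i\leq j}(X^{(i)}+G^{(i)})$. Then $W+\Sigma_j$ has the law of $T\triangleq V+A+\sqrt{1-t}\,G$. The entropy power inequality gives $\EP(A)\geq t(1+\alpha)e^{-2d}$, and $\E\|A\|^2\leq Nt(1+\alpha)$. The relative entropy of $A$ with respect to $A^*\sim\mathcal{N}(0,t(1+\alpha)I)$ is thus at most $Nd$. By Talagrand's inequality \cite{Tal}, the squared Wasserstein distance to $\mathcal{N}(0,\sigma^2I)$ is at most $2\sigma^2$ times the relative entropy. We can therefore couple $A$ and $A^*$, independently of $(V,G)$, so that $\E\|A-A^*\|^2\leq2Nd$.

Let $T^*\triangleq V+A^*+\sqrt{1-t}\,G$, and let $q$ be the density of $T$. As $T$ has an independent Gaussian component of variance at least $1/2$, we have $-\nabla^2\log q\preceq2I$ and $\E\|\nabla\log q(T)\|^2\leq2N$. Taylor's formula and the Cauchy--Schwarz inequality give
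\[
\hh(T^*)\leq-\E\log q(T^*)\leq\hh(T)+2N\sqrt d+2Nd .
\]
The vector $T^*$ has the law of $W+\sqrt{t\alpha}\,G$, and $\EP(W)\leq\EP(Z)\leq\nu$. By the entropy power inequality, $\hh(T^*)\geq\hh(W)+\frac N2\log(1+t\alpha/\nu)$. With \eqref{eq:KV}, this yields
\[
\frac{I(X_1;Z)}N\geq\frac{h_1}t\Big[\frac12\log\Big(1+\frac{t\alpha}\nu\Big)-O(\sqrt\gamma)\Big]\geq\frac{h_1\alpha}{2\nu}-\frac{\kappa\gamma J^2\alpha}{8\nu^2}-O(\gamma^{3/2}).
\]
Since $\nu\geq J-1$ and $\alpha=B^{-2}$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Proof of (i)}
Suppose that $R_\cL=\bar v(\cL)$. For random vectors, write $\langle A,A'\rangle\triangleq\E[A\cdot A']/N$, with associated norm $|\cdot|$. We have $\EP(Z)\leq|Z|^2\leq J+1+h_1\alpha\leq J+2$. Lemma \ref{lem:leak} with $\nu=J+2$, together with \eqref{eq:vL} and \eqref{eq:help}, gives
\[
R_2\geq(0.4875-\kappa+\delta)\gamma .
\]
For $\cT=\{2\}$, the left-hand side of \eqref{eq:conv} is thus at least $(1-\eta)N\gamma/2$, where $\eta\triangleq0.03$. We show that this forces $\EP(Z)$ below $J$.

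Let $\xi\triangleq\sqrt{h_2}X_2$, so that $|\xi|\leq1$. By \eqref{eq:convb}, $|\xi-\E[\xi|Z]|^2\geq1-\eta$, and hence $|\E[\xi|Z]|^2\leq\eta$. By \eqref{eq:mmse} and \eqref{eq:conva},
\begin{equation}\label{eq:res}
I(X_2;X_2+G_Y|M_2)=I(X_2;X_2+G_Y)-I(M_2;X_2+G_Y)\leq\frac{N\gamma}2\big(|\xi|^2-1+\eta\big).
\end{equation}
Let $U\triangleq(M_2,X_2+G_Y)$ and $\hat\xi\triangleq\E[\xi|U]$. By \eqref{eq:res} and the lower bound in \eqref{eq:mmse}, $|\xi-\hat\xi|^2\leq|\xi|^2-1+\eta\leq\eta$. It follows that
\[
|\hat\xi|^2\geq1-\eta,\qquad|\E[\hat\xi|Z]|\leq|\E[\xi|Z]|+|\xi-\hat\xi|\leq2\sqrt\eta .
\]
Also, $I(U;Z)\leq I(M_2;Z)+I(X_2;X_2+G_Y|M_2)\leq N\gamma$.

Let $U'$ be a conditionally independent copy of $U$ given $Z$, and let $\hat\xi'$ be the corresponding estimate. Then $I(U,U';Z)\leq2N\gamma$ and $\langle\hat\xi,\hat\xi'\rangle=|\E[\hat\xi|Z]|^2\leq4\eta$. As $Z-\xi$ is centered and independent of $U$, we have $\langle Z,\hat\xi'\rangle=\langle Z,\hat\xi\rangle=|\hat\xi|^2$. Therefore,
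\[
|Z-\hat\xi-\hat\xi'|^2=|Z|^2-2|\hat\xi|^2+2\langle\hat\xi,\hat\xi'\rangle\leq J-1+10\eta+h_1\alpha=J-0.7+h_1\alpha .
\]
Since $\hh(Z)\leq I(U,U';Z)+\hh(Z-\hat\xi-\hat\xi')$, we obtain, for small $\gamma$,
\[
\EP(Z)\leq e^{4\gamma}(J-0.7+h_1\alpha)\leq J-\tfrac12 .
\]
Lemma \ref{lem:leak} with $\nu=J-\frac12$ and \eqref{eq:help} now give $R_\cS\leq\beta-\kappa\gamma/4+\delta\gamma$. By \eqref{eq:vS}, this is less than $\bar v(\cS)$ when $B$ is large and $\gamma$ is small enough.

\subsection{Proof of (ii)}
Let $l\geq4$. We show that Transmitters 3 and $l$ can both have positive secrecy rates against jamming power $\gamma$. Let them use only a fraction $\gamma$ of each block. On these coordinates they have power $B$, and the jammer has power at most 1. Transmitter 3 emits noise of power $B/2$, and each of the two sends a codeword of power $4>1$. After division by $\sqrt{h_3}$, the eavesdropper has gains $1$ and $\theta^2$ and noise variance above $B/2$. The three bounds of Theorem \ref{th:CY} are positive because, for $B>16$,
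\[
\frac4{2+B/2}>\frac4{B/2+4\theta^2},\qquad\frac4{2+B/2}>\frac{4\theta^2}{B/2+4},\qquad\frac8{2+B/2}>\frac{4(1+\theta^2)}{B/2}.
\]
Devote an arbitrarily small fraction of the blocks to these codes. Then \eqref{eq:vS} and \eqref{eq:vL} are approached by tuples in which every member of the coalition has a positive rate. The restriction in (ii) thus silences no member of $\cS$ or of $\cL$, and the proof of (i) applies unchanged.

\section{Proof of Proposition \ref{prop:unique}}\label{app:unique}

\subsection{Preliminaries}
Fix a profile $\bP$. We raise all powers from zero, keeping the strengths equal until each transmitter reaches its limit. For $t\geq0$, let $r(t)$ be the solution of
\begin{equation}\label{eq:path}
r-1=\sum_{l\in\cA}\min\{t,(h_\Lambda-rh_l)P_l\}.
\end{equation}
The right-hand side is non-increasing in $r$, is non-negative at $r=1$, and is at most $\rho(\bP)-1$ at $r=\rho(\bP)$. Hence $r(t)$ is unique and lies in $[1,\rho(\bP)]$. It is continuous and non-decreasing, with $r(0)=1$.

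The function $t/(h_\Lambda-r(t)h_l)$ increases strictly and reaches $P_l$ at a unique time $t_l>0$. Let $P_l(t)$ be the minimum of this function and $P_l$. By \eqref{eq:path}, $\rho(\bP(t))=r(t)$, and the strengths in $\bP(t)$ are the summands in \eqref{eq:path}. In particular, the transmitters with $t_l\geq t$ have the maximal strength $t$.

Let $\cU(t)\triangleq\{l:t_l>t\}$, $\cE(t)\triangleq\cA\setminus\cU(t)$, and $m(t)\triangleq|\cU(t)|$. Between consecutive times $t_l$, Equation \eqref{eq:path} is linear in $(r,t)$, and
\begin{equation}\label{eq:rprime}
\frac{r'}r=\frac m{1+h_\Lambda P_\cE+mt}.
\end{equation}

\subsection{Existence}
Define
\begin{equation}\label{eq:int}
R^*_l(\bP)\triangleq\int_0^{t_l}\frac{r'(t)}{2m(t)r(t)}\,dt .
\end{equation}
Summing over $l$ shows that this rule is efficient.

Let $\bP'$, $i$, and $j$ be as in Definition \ref{def:fair}, and let $t$ be the maximal strength in $\bP'$. At $r=\rho(\bP')$, the summands in \eqref{eq:path} are the strengths in $\bP'$. Hence $r(t)=\rho(\bP')$, $\bP'=\bP(t)$, and $t_j=t$. At any time $t'<t$, a transmitter with $P'_l<P_l$ contributes $t'$ to \eqref{eq:path} for both profiles. The two profiles thus have the same functions $r$ and $m$ on $[0,t)$. In $\bP'$, Transmitter $i$ reaches its limit at time $t$. By \eqref{eq:int}, $R^*_i(\bP')=R^*_j(\bP)$.

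\subsection{Uniqueness and closed form}
Let $R$ be a fair rule, and label the transmitters so that $t_1\geq t_2\geq\cdots$. Envy-freeness for $\bP(t_j)\leq\bP$ gives $R_i(\bP(t_j))=R_j(\bP)$ for $i\leq j$. For $i>j$, apply it to $\bP(t_i)\leq\bP(t_j)$ and to $\bP(t_i)\leq\bP$. This gives $R_i(\bP(t_j))=R_i(\bP(t_i))=R_i(\bP)$. Efficiency at $\bP(t_j)$ now reads
\[
jR_j(\bP)+\sum_{i>j}R_i(\bP)=\tfrac12\log r(t_j).
\]
These equations determine $R(\bP)$.

At full power and $t=t_j$, the first $j$ summands in \eqref{eq:path} equal $t_j=a_j-r(t_j)b_j$, and the others equal $a_i-r(t_j)b_i$. Hence $r(t_j)=\rho_j$. For $l\leq j$, we have $a_l-r(t_j)b_l\geq t_j$, with equality exactly when $t_l=t_j$. Replacing $(a_j,b_j)$ by $(a_l,b_l)$ in \eqref{eq:rhoj} therefore cannot decrease the ratio, and preserves it exactly when $t_l=t_j$. Thus the labeling by the times $t_l$ is the one used in \eqref{eq:rhoj}, and \eqref{eq:alloc} follows.

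\section{Proof of Theorem \ref{th:fair}}\label{app:fair}

\subsection{Proof of (i)}
Non-negativity follows from \eqref{eq:int}. Follow the path of Appendix \ref{app:unique} for the full-power profile, and let $x_l(t)\triangleq h_\Lambda P_l(t)$ and $y_l(t)\triangleq h_lP_l(t)$. Put $r_\cT\triangleq(1+x_\cT)/(1+y_\cT)$. The strengths $x_l-ry_l$ are non-negative and add up to $r-1$, so $r_\cT\leq r$.

Consider an interval between consecutive times $t_l$, and let $e\triangleq|\cT\cap\cU|$. For $l\in\cU$ we have $x_l=t+ry_l$. Hence,
\begin{subequations}
\begin{align}
(\log r_\cT)'=\frac{x'_\cT-r_\cT y'_\cT}{1+x_\cT}&\geq\frac{x'_\cT-ry'_\cT}{1+x_\cT}\label{eq:fa}\\
&=\frac{e+r'y_{\cT\cap\cU}}{(1+a_{\cT\cap\cE}+et)+ry_{\cT\cap\cU}}\geq\frac em\,\frac{r'}r.\label{eq:fb}
\end{align}
\end{subequations}
Here \eqref{eq:fa} holds because $y'_\cT\geq0$. For \eqref{eq:fb}, compare the numerator and the denominator term by term: $e\geq\frac em\frac{r'}r(1+a_{\cT\cap\cE}+et)$ by \eqref{eq:rprime}, and $r'\geq\frac emr'$. Integrating over the path and using \eqref{eq:int} gives $2F(\cT)\geq2R^*_\cT$.

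\subsection{Proof of (ii)}
The transmitters outside $\cA$ are silent. Fix $\epsilon>0$ and an ordering of $\cA$. Take the corner of the region in Theorem \ref{th:LA} at which the constraints of all initial segments of this ordering are tight, and take base codes for it. For an initial segment $\cT$,
\[
H(K_\cT|Z)\geq H(K_\cT)-I(K_\cT;Z|K_{\cA\setminus\cT})\geq N\big(F(\cT)-L\epsilon\big),
\]
because $\sum_{l\in\cT}\sqrt{h_l}X_l$ has total variance at most $Nb_\cT$.

Let $Nq_l$ be the entropy of $K_l$ given $Z$ and the indices of the transmitters that precede $l$. By the chain rule, $Nq_\cT\leq H(K_\cT|Z)$ for all $\cT$, with equality for initial segments. Pass to a subsequence of $n$ along which the vectors $q$ of all orderings converge, and keep the name $q$ for the limits. By (i), $q_\cT\geq R^*_\cT-L\epsilon$ for initial segments.

Given $\mu\in\mathbb{R}_+^\cA$, choose an ordering along which $\mu$ is non-increasing. Summation by parts shows that its vector $q$ satisfies $\mu\cdot q\geq\sum_l\mu_l(R^*_l-L\epsilon)$. By the separating hyperplane theorem, a convex combination of the vectors $q$ dominates $(R^*_l-L\epsilon)_{l\in\cA}$. A combination $\bar q$ with rational weights then dominates $(R^*_l-2L\epsilon)_{l\in\cA}$.

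Concatenate the corresponding base codes, with numbers of blocks in these proportions. Conditional entropies add, so $\bar q$ is transparently achievable by Lemma \ref{lem:hash}. As $\epsilon$ is arbitrary, so is $R^*$.

\subsection{Proof of (iii)}
By efficiency, $R^*_\cL=F(\cA)=w(\cL)$. Let $\cS\subseteq\cL$, $\cB\subseteq\cS(\Lambda_{\cS^c})$, and $\cT\triangleq\cA\setminus\cS$. Then
\begin{subequations}
\begin{align}
R^*_\cS=w(\cL)-R^*_\cT&\geq F(\cB\cup\cT)-F(\cT)\label{eq:ca}\\
&=\frac12\log\Big(1+\frac{\Gamma_\cB}{1+\Lambda+\Gamma_\cT}\Big)-\frac12\log\Big(1+\frac{b_\cB}{1+b_\cT}\Big)\\
&\geq\frac12\log\frac{1+h_{\Lambda_{\cS^c}}\Gamma_\cB}{1+b_\cB},\label{eq:cb}
\end{align}
\end{subequations}
where \eqref{eq:ca} holds by (i) and because $\cB\cup\cT\subseteq\cL(\Lambda)$, and \eqref{eq:cb} holds because $\Lambda+\Gamma_\cT\leq\Lambda_{\cS^c}$. Maximizing over $\cB$ gives $R^*_\cS\geq w(\cS)$.

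\end{document}
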